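\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\sT}{\mathsf T}

\begin{document}
\title[Heat kernels on asymptotically conic manifolds]{The heat kernel on an asymptotically conic manifold without spectral hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time structure of the heat kernel of a nonnegative Laplace-type operator on an asymptotically conic $n$-manifold, allowing arbitrary indicial roots, zero modes and zero resonances. The kernel is polyhomogeneous if and only if no zero-energy solution has size $r^{-n/2}$ or $r^{1-n/2}\log r$. In general it is polyhomogeneous with smooth dependence on one further variable, $1/\log t$. We also find its exact rate of decay. For the Hodge Laplacian the criterion is topological and always holds in odd dimensions, so renormalized analytic torsion can be defined with no Witt-type condition.
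\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of heat kernels on manifolds with conic ends. We work with the following manifolds and operators.

\begin{definition}
Let $\bar M$ be a compact connected manifold of dimension $n\geq2$, with interior $M$ and nonempty, possibly disconnected, boundary $N$. A metric $g$ on $M$ is \emph{asymptotically conic} if in a collar $[0,\delta)_x\times N$ it equals
\[ g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}, \]
where $h(x)$ is a smooth family of metrics on $N$. Let $E\to\bar M$ be a Hermitian bundle with a unitary connection $\nabla$, smooth up to $N$. An operator
\[ P=\nabla^*\nabla+V,\qquad V=V^*\in x^2C^\infty(\bar M;\operatorname{End}E), \]
is \emph{admissible} if $P\geq0$ on $C_c^\infty(M;E)$.
\end{definition}

Examples are the scalar and Hodge Laplacians and nonnegative Schr\"odinger operators with inverse-square potentials. Nonnegativity only rules out exponential growth of $e^{-tP}$. We fix a smooth function $r\geq1$ on $M$ which equals $1/x$ near $N$. We write $H(t,z,z')$ for the kernel of $e^{-tP}$, and $\Pi$ for the orthogonal projection onto the $L^2$ null space of $P$.

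For the scalar Laplacian, Sher \cite{s} showed that $H$ is polyhomogeneous on a manifold with corners $M^2_{w,sc}$, where $w=t^{-1/2}$, with order at least $n$ at the four faces lying over $t=\infty$. His proof rests on the low-energy resolvent of Guillarmou and Hassell \cite{gh1}. Guillarmou and Sher \cite{gs} extended the theory to forms. They assume that $h(x)-h(0)=O(x^3)$, that zero is not an indicial root, and that there are no zero resonances, and they raise the question of which of the last two assumptions are needed. The extensions to fibred boundary metrics \cite{gtv,kr,ta} also impose spectral conditions on the cross-section. Sussman's full low-energy expansions \cite{su} exclude zero modes and resonances.

Some condition is necessary. Inverse powers of a logarithm occur in the resolvent of a four-dimensional Schr\"odinger operator with a resonance \cite{gh2}. They also occur in the local resolvent expansions of Wang \cite{wa}, M\"uller and Strohmaier \cite{ms}, and Christiansen and Datchev \cite{cd}; the last of these relates them to $s$- and $p$-resonances for compactly supported perturbations of the Laplacian on $\mathbb R^2$. Our aim is to find the exact condition for all admissible operators, and to describe the heat kernel in all regimes whether or not it holds.

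\subsection{Main results}

The answer depends only on the polynomially bounded solutions of $PY=0$. Unless it vanishes to infinite order at $N$, such a solution has a leading term
\[ Y\sim r^{s-n/2}\omega\qquad\text{or}\qquad Y\sim r^{1-n/2}(\log r)\,\omega, \]
with $s\in\mathbb R$ and $\omega$ a nonzero section over $N$. We put $s(Y)=s$ in the first case, $s(Y)=1$ in the second, and $s(Y)=-\infty$ if $Y$ vanishes to infinite order. Thus $Y\in L^2$ exactly when $s(Y)<0$. The finite values of $s(Y)$ form a nonempty discrete set, and we let
\[ \gamma=\min_{Y\neq0}|s(Y)|. \]

\begin{definition}
A \emph{logarithmic resonance} of $P$ is a solution of $PY=0$ with leading term $r^{-n/2}\omega$ or $r^{1-n/2}(\log r)\,\omega$, where $\omega\neq0$.
\end{definition}

The space $M^2_{w,sc}$ and its faces are recalled in Section \ref{space}. Our main theorem is:

\begin{theorem}\label{main}
For an admissible operator $P$ the following are equivalent.

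a) For each $T>0$, the kernel $H$ is polyhomogeneous on $M^2_{w,sc}$ for $t>T$, and vanishes to infinite order at lb, rb and bf.

b) For all $\phi,\psi\in C_c^\infty(M;E)$, the function $\ip{e^{-tP}\phi}{\psi}$ has a polyhomogeneous expansion as $t\to\infty$.

c) $P$ has no logarithmic resonance.

\noindent When these hold, the leading orders of $H-\Pi$ are exactly $0$ at sc, $n$ at bf$_0$, $\frac n2+\gamma$ at lb$_0$ and rb$_0$, and $2\gamma$ at zf. None of these leading terms contains a logarithm.
\end{theorem}

When there are logarithmic resonances, one extra variable suffices.

\begin{theorem}\label{general}
Let $P$ be any admissible operator. There is a kernel $\mathcal H(\eta,w,z,z')$, smooth in $\eta\in[0,\eta_0]$ and polyhomogeneous on $M^2_{w,sc}$ with infinite-order vanishing at lb, rb and bf, such that for all large $t$
\[ H(t,z,z')=\mathcal H\Big(\frac1{\log t},\,t^{-1/2},\,z,z'\Big). \]
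\end{theorem}

The sharp rate of decay can also be found in every case. Let $m(t)=t^{-\gamma}$, with two exceptions. If $\gamma=0$, let $m(t)=1/\log t$. If $\gamma=1$ and every solution with $|s(Y)|=1$ has a logarithm in its leading term, let $m(t)=t^{-1}(\log t)^{-2}$.

\begin{theorem}\label{rate}
Let $P$ be any admissible operator and $K\subset M$ a compact set. Then
\[ |H(t,z,z')-\Pi(z,z')|\leq C_K\,m(t)\qquad\text{for } z,z'\in K,\ t\geq2. \]
Moreover, $\ip{(e^{-tP}-\Pi)\phi}{\phi}\geq m(t)$ for some $\phi\in C_c^\infty(M;E)$ and all large $t$.
\end{theorem}

For scalar Schr\"odinger operators, rates of this kind go back to Murata \cite{mu}; see \cite{kp} for bundles over asymptotically locally Euclidean manifolds.

For the Hodge Laplacian, the criterion in Theorem \ref{main} turns out not to depend on the metric. This answers the question of \cite{gs} for the heat kernel.

\begin{theorem}\label{hodge}
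Let $P$ be the Hodge Laplacian on $q$-forms. If $n$ is odd or $|q-\frac n2|>1$, the conditions of Theorem \ref{main} always hold. If $n$ is even, $|q-\frac n2|\leq1$, and $M$ is oriented, they hold if and only if the restriction map
\[ H^{n/2}(\bar M;\mathbb R)\longrightarrow H^{n/2}(N;\mathbb R) \]
is zero.
\end{theorem}

For example, if $\bar M=D^2\times S^2$, polyhomogeneity fails in degrees $1$, $2$ and $3$ for every asymptotically conic metric. On functions we obtain the sharp form of Sher's theorem.

\begin{corollary}\label{scalar}
The scalar heat kernel is polyhomogeneous on $M^2_{w,sc}$ if and only if $n\geq3$ or $N$ is connected. Its leading order is then exactly $n$ at each of bf$_0$, lb$_0$, rb$_0$ and zf.
\end{corollary}

The main theorem of \cite{s} is stated for all $n\geq2$. Its proof for $n=2$ takes the null space of $\Delta_N$ to consist of the constants, so it implicitly assumes that $N$ is connected. By Corollary \ref{scalar}, that assumption cannot be dropped. The catenoid is the simplest example, and there logarithmic factors are already visible in the two-sided bounds of \cite{gis}.

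\begin{corollary}\label{zeta}
If $P$ has no logarithmic resonance, its renormalized zeta function, defined as in \cite{s}, is meromorphic on $\mathbb C$. In particular, the renormalized analytic torsion of \cite{gs} is defined on every odd-dimensional asymptotically conic manifold.
\end{corollary}

We do not treat fibred boundary metrics, and we make no claim about the zeta function when there are logarithmic resonances.

\subsection{Outline of the proofs}

As in \cite{s}, we obtain the heat kernel from the resolvent by a contour integral. However, we do not construct the Schwartz kernel of the resolvent. We need only its action on test sections, for $k$ in the sector $\Sigma=\{k\neq0:|\arg k|\leq\pi/4\}$.

\begin{theorem}\label{resolvent}
Let $P$ be admissible. There are a nonzero polynomial $Q$ and a scalar function $D(k)$, defined for small $k\in\Sigma$, with the following properties.

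a) $D(k)-Q(\log k)$ is polyhomogeneous of positive order in $|k|$, smoothly in $\arg k$. The polynomial $Q$ is constant if and only if $P$ has no logarithmic resonance.

b) For $\phi\in C_c^\infty(M;E)$, the section $D(k)(P+k^2)^{-1}\phi$ is polyhomogeneous in $(1/r,|k|r)$, smooth in $\arg k$, and rapidly decreasing as $|k|r\to\infty$.

c) If $Q$ is not constant, there are $\phi,\psi\in C_c^\infty(M;E)$ for which $\ip{(P+k^2)^{-1}\phi}{\psi}$ has no polyhomogeneous expansion as $k\to0^+$.
\end{theorem}

The proof alternates between two model problems, as in \cite{gh1,hi,su}, but works modulo a finite-dimensional space. Reductions of a threshold problem to a finite matrix are classical; see \cite{wa,ms}. The passage from Theorem \ref{resolvent} to the whole heat kernel is a regularity argument, which takes the place of a parametrix construction on $M^2_{w,sc}$ and needs no information about the threshold.

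Section 2 deduces Theorem \ref{general} and the equivalences in Theorem \ref{main} from Theorem \ref{resolvent}. Section 3 proves Theorem \ref{rate} and finds the leading orders. Section 4 proves Theorem \ref{hodge} and the corollaries, and Section 5 proves Theorem \ref{resolvent}. The Appendix recalls a short-time parametrix.

\section{From resolvent to heat kernel}

\subsection{Preliminaries}

Throughout, $\chi$ is a smooth function on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We write phg for polyhomogeneous conormal \cite{me2}. The \emph{order} of a phg function at a face is its least exponent there, ignoring logarithms. All exponents that we construct are real.

Estimates written with $O(\cdot)$ are conormal. That is, they persist under vector fields tangent to $N$ in $z$ and $z'$, and under $|k|\partial_{|k|}$, $\partial_{\arg k}$ and $w\partial_w$. For sections that depend on $k$ as well as on $z$ or $z'$, they also include factors $\langle kr\rangle^{-J}$ and $\langle kr'\rangle^{-J}$ for every $J$, and likewise with $w$ in place of $k$. We use a standard test for polyhomogeneity.

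\begin{lemma}\label{test}
Let $\rho_1,\dots,\rho_d$ be product coordinates at a corner, and let $\rho=\rho_1\cdots\rho_d$. Suppose that $u=O(\rho^{-a})$, and that for every $i$ and $J$ there is a nonzero polynomial $p$ with real roots such that
\[ p(\rho_i\partial_{\rho_i})u=O(\rho_i^J\rho^{-a}). \]
Then $u$ is phg. Conversely, if $u$ is phg and $u=O(\rho^{-a})$, these estimates hold with $a+1$ in place of $a$.
\end{lemma}

\begin{proof}
Apply to $u$ the product of the operators $p(\rho_i\partial_{\rho_i})$ over any set of faces. The geometric mean of the corresponding estimates gains $\rho_i^{J/d}$ at all of these faces at once. Integrating the ordinary differential equations in one variable after another gives the joint expansions. For the converse, let $p$ vanish, with the right multiplicities, at the exponents up to $J$.
\end{proof}

It is convenient to conjugate $P$. Let $\mu=r^{-n}dg$ and
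\[ L=r^{1+n/2}Pr^{1-n/2},\qquad L_k=L+k^2r^2,\qquad L_k^{-1}=r^{n/2-1}(P+k^2)^{-1}r^{-1-n/2}. \]
Then $L$ is symmetric with respect to $\mu$, and near $N$ we have $\mu=(1+O(x))\frac{dr}r\,dh(0)$. If $E$ is trivialized by radial parallel transport, then near $N$
\begin{equation}\label{normal}
L=L_0+xB,\qquad L_0=-(r\partial_r)^2+\Lambda .
\end{equation}
Here $B$ is a second-order operator in $r\partial_r$ and $\partial_y$, with coefficients smooth on $\bar M$, and
\[ \Lambda=\nabla_N^*\nabla_N+(x^{-2}V)|_N+(\tfrac n2-1)^2. \]
Testing $L\geq0$ on $\varphi(R^{-1}\log r)\omega$, with $\varphi\in C_c^\infty(1,2)$ and $R\to\infty$, shows that $\Lambda\geq0$. For $\nu\geq0$ let $E_\nu=\ker(\Lambda-\nu^2)$. The numbers $\pm\nu$ with $E_\nu\neq0$ are the \emph{indicial roots}.

Let $H_b^j$ be the Sobolev spaces defined by $\mu$ and the vector fields tangent to $N$. Let $M_b^2$ be the blow-up of $\bar M^2$ along $N^2$. We need the following facts from the b-calculus; see \cite[Chapters 5 and 6]{me} and \cite[Sections 3, 4 and 7]{ma}.

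\begin{proposition}[Melrose]\label{bcalc}
Suppose that $\beta$ is not an indicial root.

a) The map $L:r^\beta H_b^{j+2}\to r^\beta H_b^j$ is Fredholm, and its range is the annihilator of the null space of $L$ in $r^{-\beta}H_b^\infty$. As $\beta$ increases through $\pm\nu\neq0$, the index grows by $\dim E_\nu$. As $\beta$ increases through $0$, it grows by $2\dim E_0$.

b) If $u$ lies in some weighted $L^2$ space and $Lu$ is phg, then $u$ is phg. This statement is local near the boundary and holds for any operator of the form \eqref{normal}.

c) There are a bounded map $G_\beta:r^\beta H_b^j\to r^\beta H_b^{j+2}$ and a projection $\pi_\beta$ onto the null space such that $u=G_\beta Lu+\pi_\beta u$ for $u\in r^\beta H_b^2$. The map $G_\beta$ preserves phg sections in $r^\beta H_b^\infty$. Acting in $z$, it also preserves kernels that are phg on $M_b^2$ and lie in $r^\beta H_b^\infty$ for fixed $z'$, and it is continuous on such kernels for each fixed index family.
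\end{proposition}

If $\pi'$ is another projection onto the null space, we may replace $(G_\beta,\pi_\beta)$ by $((1-\pi')G_\beta,\pi')$. We therefore assume that
\begin{equation}\label{proj}
\pi_\beta u=\sum_i\ip u{\varphi_i}_\mu\,\psi_i,\qquad \varphi_i\in C_c^\infty(M;E),\quad L\psi_i=0.
\end{equation}

The leading term of a phg solution of $Lu=0$ is annihilated by $L_0$. It is therefore $r^{\pm\nu}\omega$ with $\omega\in E_\nu$, or $\omega+\omega'\log r$ with $\omega,\omega'\in E_0$. With $Y=r^{1-n/2}u$, this gives the leading terms listed in the introduction, and it shows that the leading coefficient of $Y$ lies in $E_{|s(Y)-1|}$. Solutions with $s(Y)$ finite exist because the index tends to infinity with $\beta$.

Fix $\epsilon\in(0,\frac14)$ with two properties. First, distinct elements of the set consisting of $0$, $1$ and the indicial roots in $[0,2]$ are more than $4\epsilon$ apart. Second, no number $\epsilon+2j$, $j\in\mathbb N_0$, is an indicial root. Let $\cN$ be the null space of $L$ in $r^\epsilon H_b^\infty$. Each $u\in\cN$ has the form $\omega+\omega'\log r+O(r^{-2\epsilon})$. Let $E_0^{\log}$ be the space of all $\omega'$ that occur, and let $E_0^{\rm bd}$ be the space of all $\omega$ that occur with $\omega'=0$.

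\begin{lemma}\label{lagr}
$E_0$ is the orthogonal direct sum of $E_0^{\log}$ and $E_0^{\rm bd}$.
\end{lemma}

\begin{proof}
Green's formula gives $\ip{\omega_1}{\omega_2'}=\ip{\omega_1'}{\omega_2}$ for any two elements of $\cN$, so the two spaces are orthogonal. Let $\cN_+\subset\cN$ be the subspace of decaying solutions. By Proposition \ref{bcalc}a), the indices at $\beta=\pm\epsilon$ are $\pm\dim(\cN/\cN_+)$, and they differ by $2\dim E_0$. Hence $\dim E_0^{\log}+\dim E_0^{\rm bd}=\dim(\cN/\cN_+)=\dim E_0$.
\end{proof}

The only a priori bound we need on the resolvent is the following.

\begin{lemma}\label{apriori}
Let $0\leq\sigma<1$ and $c>0$. Suppose that $f=O(|k|^a)$ for $k\in\Sigma$, and that $f$ is supported in $r\geq c|k|^{-\sigma}$. Then $L_k^{-1}f=O(|k|^{a-2+2\sigma})$ in that region. The section $f$ may depend on $z'$, and the estimate at a given $(k,z')$ uses the bounds on $f$ only at that $(k,z')$.
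\end{lemma}

\begin{proof}
Let $v=L_k^{-1}f$. Since $\operatorname{Re}k^2\geq0$, we have $\|(P+k^2)^{-1}\|\leq|k|^{-2}$, which reads
\[ |k|^2\|rv\|_\mu\leq\|r^{-1}f\|_\mu\leq C|k|^{a+\sigma}. \]
Differentiating $L_kv=f$ in $k$ produces only $k^2r^2$ times lower derivatives of $v$. By induction, the same bound holds for all derivatives of $v$ in $k$ and $z'$.

Now let $A\Subset A'$ be annuli of fixed width in $\log r$, or fixed compact sets. On $A'$, the operator $L_k$ is uniformly elliptic with parameter $kr$. So for all $j$ and $J$ there is $j'$ such that
\begin{equation}\label{interior}
\|v\|_{C^j(A)}\leq C\big(\|L_kv\|_{C^{j'}(A')}+\langle kr\rangle^{-J}\|v\|_{L^2(A',\mu)}\big).
\end{equation}
If $A$ meets the region, then $\|v\|_{L^2(A',\mu)}\leq C|k|^\sigma\|rv\|_\mu$. Applying \eqref{interior} to $v$ and then successively to its derivatives in $k$ and $z'$ proves the lemma.
\end{proof}

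\subsection{The space $M^2_{w,sc}$}\label{space}

We use the notation of \cite{gh1,s}. In $[0,T^{-1/2})_w\times\bar M\times\bar M$, first blow up $\{w=x=x'=0\}$ to create the face bf$_0$. Next blow up $\{x=x'=0\}$, $\{w=x=0\}$ and $\{w=x'=0\}$ to create bf, lb$_0$ and rb$_0$. Finally blow up the intersection of the diagonal with bf to create sc. The lifts of $\{w=0\}$, $\{x=0\}$ and $\{x'=0\}$ are zf, lb and rb.

By symmetry it will be enough to work in $\Omega=\{r\leq2r'\}$. There we use
\[ \rho_1=1/r,\qquad \rho_2=r/r',\qquad \rho_3=wr',\qquad\text{so that}\quad \rho_1\rho_2\rho_3=w. \]
Where $\rho_3$ is bounded, these define bf$_0$, rb$_0$ and zf. We call a kernel \emph{phg on $\Omega$} if it is phg in $\rho_1,\rho_2,\rho_3$ and rapidly decreasing as $\rho_3\to\infty$. By the pullback theorem \cite{me2}, such a kernel is phg on the corresponding part of $M^2_{w,sc}$ and vanishes to infinite order at rb, bf and sc.

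We use the same terms with $|k|$ in place of $w$, and with $\arg k$ as a smooth parameter. The vector fields $X_i=\rho_i\partial_{\rho_i}$ are then
\[ X_1=|k|\partial_{|k|}-r\partial_r-r'\partial_{r'},\qquad X_2=|k|\partial_{|k|}-r'\partial_{r'},\qquad X_3=|k|\partial_{|k|}, \]
where $r\partial_r$ and $r'\partial_{r'}$ are cut off outside the collar.

\subsection{Proof of Theorem \ref{general}}

We begin by removing the diagonal singularity. The following lemma is proved in the Appendix.

\begin{lemma}\label{short}
There is a kernel $H_0(t,z,z')$, supported in $\{t\leq r'^2,\ \frac12\leq r/r'\leq2\}$ and tending to the identity as $t\to0$, such that
\[ (\partial_t+P_z)H_0=r'^{\,-n-2}e(t/r'^2,z,z'), \]
where $e\in C_c^\infty([0,\infty)\times M_b^2)$ vanishes to infinite order at $t=0$. For $t>T$, the kernel $w^{-n}H_0$ is smooth on $M^2_{w,sc}$, vanishes to infinite order at all faces except sc and bf$_0$, and restricts on sc to the Euclidean Gaussian. For $t\leq1$, the function $t^{n/2}H_0(t,z,z)$ is smooth on $[0,1]_t\times\bar M$.
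\end{lemma}

By Duhamel's formula $H=H_0-W$, where the Laplace transform of $W$ in $t$, evaluated at $k^2$, is
\[ (rr')^{1-n/2}L_k^{-1}f,\qquad f=(r/r')^{1+n/2}\,\hat e(k^2r'^2,z,z'). \]
Here $\hat e$ is the Laplace transform of $e$. It is a Schwartz function on the closed right half-plane with values in $C^\infty(M_b^2)$, so $f=O(1)$. Inverting the transform along $\operatorname{Re}k^2=w^2$ gives
\begin{equation}\label{contour}
W=\frac{w^2}{2\pi}(rr')^{1-n/2}\int_{\mathbb R}e^{1+i\tau}(L_k^{-1}f)\,d\tau,\qquad k=w\zeta,\quad\zeta=(1+i\tau)^{1/2}.
\end{equation}
If $w$ is bounded below, Lemma \ref{apriori} shows that $W$ is rapidly decreasing in $w$, $r$ and $r'$, with all derivatives. So only small $w$ is at issue.

Let $D^*(k)=\overline{D(\bar k)}$, with $D$ as in Theorem \ref{resolvent}. The key step is the next proposition, whose proof we postpone to Section \ref{keyproof}.

\begin{proposition}\label{key}
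For small $k\in\Sigma$, the kernel $u=D^*(k)L_k^{-1}f$ is phg on $\Omega$.
\end{proposition}

Write $D^*(k)=\bar Q(\log k)+d(k)$, where $d$ is phg of positive order. If $\eta=1/\log t$, then $\log k=\log\zeta-\frac1{2\eta}$. We now regard $\eta\in[0,\eta_0]$ as an independent variable and set
\[ b(\eta,\tau)=\frac{\chi(8\eta\log|\zeta|)}{\bar Q(\log\zeta-\frac1{2\eta})}. \]
If $Q$ is constant, we set $b=1/\bar Q$ instead. On the support of the numerator, $|\eta\log\zeta-\frac12|\geq\frac14$. Thus, for small $\eta_0$, $b$ is a smooth function of $\eta$ and $\eta\log\zeta$. It is bounded, and $|\partial_\eta^i\partial_\tau^jb|\leq C_{ij}\langle\tau\rangle^{1-j}$. Choose $k_0$ so small that $|b\,d(k)|\leq\frac12$ for $|k|\leq2k_0$, and define on $\Omega$
\[ \mathcal W(\eta,w)=\frac{w^2}{2\pi}(rr')^{1-n/2}\int_{\mathbb R}e^{1+i\tau}v\,d\tau,\qquad v=\chi(|k|/k_0)\,\frac{b\,u}{1+b\,d(k)}. \]

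We claim that $\mathcal W$ is phg on $\Omega$ and smooth in $\eta$. Up to an arbitrarily high power of $|k|$, $v$ is a finite sum of terms $b^{j+1}(-d)^ju$. Each $d^ju$ is phg, and it is $O(|k|^{-3})$ by Lemma \ref{apriori}. So by Lemma \ref{test}, for every $i$ and $J$ there is a polynomial $p$, independent of $\eta$ and $\tau$, such that
\[ p(X_i)v=O\big(\rho_i^J|k|^{-4}\big). \]
The same bound holds for the derivatives in $\eta$, up to a factor $\langle\tau\rangle$. Now put $k=w\zeta$. Then $|k|\partial_{|k|}$ becomes $w\partial_w$, we have $w\leq|k|\leq w\langle\tau\rangle$, and each derivative in $\tau$ gains a factor $\langle\tau\rangle^{-1}$. After sufficiently many integrations by parts in $\tau$, we conclude that
\[ p(X_i)\int e^{i\tau}v\,d\tau=O(\rho_i^Jw^{-4}), \]
together with all derivatives in $\eta$. The claim follows from Lemma \ref{test}.

When $\eta=1/\log t$ and $w$ is small, $v$ equals $L_k^{-1}f$ for $|\zeta|\leq w^{-1/4}$. Integrating by parts over the remaining values of $\tau$ gives $W-\mathcal W(1/\log t,w)=O(w^\infty)$. We absorb this term into $\mathcal W$. Then $H_0-\mathcal W$ is the required kernel on $\Omega$. Since $H(t,z,z')=H(t,z',z)^*$, we obtain one on $\{r'\leq2r\}$ as well, and we join the two with a partition of unity in $r/r'$. This proves Theorem \ref{general}.

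We also obtain the equivalences in Theorem \ref{main}. If c) holds, then $Q$ is constant, nothing above depends on $\eta$, and a) follows. Clearly a) implies b). If b) holds, then the Laplace transform $\ip{(P+k^2)^{-1}\phi}\psi$ is phg as $k\to0^+$, and c) follows from parts a) and c) of Theorem \ref{resolvent}.

\subsection{Proof of Proposition \ref{key}}\label{keyproof}

We have $u=O(|k|^{-3})$ and $Lu=D^*f-k^2r^2u$. We verify the hypotheses of Lemma \ref{test} in three steps.

\emph{Step 1: pairings with test sections.} For $\varphi\in C_c^\infty(M;E)$,
\[ \ip u\varphi_\mu=\ip f{D(\bar k)L_{\bar k}^{-1}\varphi}_\mu . \]
By Theorem \ref{resolvent}b), the second factor is phg in $(1/r,|k|r)$. On the support of $f$, the ratio $r/r'$ stays in a compact set. Hence $\ip u\varphi_\mu$ is phg in $(1/r',|k|r')$ and rapidly decreasing as $|k|r'\to\infty$.

\emph{Step 2: the faces zf and rb$_0$.} Let $\beta_j=\epsilon+2j$. Set $A_0=0$ and
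\[ A_j=G_{\beta_j}\big(D^*f-k^2r^2A_{j-1}\big)+\pi_{\beta_j}u. \]
By Proposition \ref{bcalc}c),
\[ u-A_j=-k^2G_{\beta_j}\,r^2(u-A_{j-1}). \]
By induction, $|k|^{3-2j}(u-A_j)$ is bounded in $r^{\beta_j}H_b^\infty$, with conormal regularity in $(k,z')$ and rapid decay in $|k|r'$. Therefore
\begin{equation}\label{inner}
u-A_j=O\big(|k|^{-4}(|k|r)^{2j}\big)\qquad\text{on }\Omega .
\end{equation}
In particular $A_j=O(|k|^{-4})$ on $\Omega$.

By Step 1, \eqref{proj} and Proposition \ref{bcalc}c), $A_j$ is a finite sum of terms of two kinds, each lying in $r^{\beta_j}H_b^\infty$ for fixed $(k,z')$:
\begin{itemize}
\item $\psi(z)c(k,z')$, with $\psi$ phg on $\bar M$ and $c$ phg in $(1/r',|k|r')$ and rapidly decreasing in $|k|r'$;
\item $D^*(k)k^{2l}K(k^2r'^2,z,z')$, with $K$ a Schwartz function of its first argument whose values are phg kernels on $M_b^2$.
\end{itemize}
So $A_j$ is phg on $\Omega$. By Lemma \ref{test} and \eqref{inner}, for all $i$, $J$ and $j$ there is a polynomial $p$ such that
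\begin{equation}\label{partial}
p(X_i)u=O\big(|k|^{-5}(\rho_i^J+(|k|r)^{2j})\big)\qquad\text{on }\Omega .
\end{equation}
Since $|k|r=\rho_2\rho_3$, this is the required estimate for $i=2$ and $i=3$. It is also the required estimate for $i=1$ in the region $r\leq|k|^{-3/4}$, because there $|k|r\leq\rho_1^{1/3}$.

\emph{Step 3: the face bf$_0$.} The rest of $\Omega$ lies in
\[ \Omega'=\{r\geq\tfrac12|k|^{-3/4},\ r'\geq\tfrac12|k|^{-3/4}\}. \]
It suffices to show that for every $a$ there is a polynomial $p$ with $p(X_1)u=O(|k|^a)$ on $\Omega'$. This holds for $a=-3$. Assume that it holds for some $a$ with a polynomial $p_0$. We prove it for $a+\frac14$.

Choose $J$ with $\frac34J-3\geq a+1$, and expand \eqref{normal} as
\[ L=L_0+\sum_{1\leq j<J}x^jB_j+x^J\tilde B, \]
where the coefficients of $B_j$ do not depend on $r$. The field $X_1$ commutes with $L_0+k^2r^2$ and with each $B_j$, and $X_1x^j=x^j(X_1+j)$. So for any polynomial $p$ we have, on $\Omega'$,
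\begin{equation}\label{commute}
L_k\,p(X_1)u=p(X_1)(D^*f)+\sum_{1\leq j<J}x^jB_j\big(p(X_1)-p(X_1+j)\big)u+O(|k|^{a+1}).
\end{equation}
By taking a product, choose $p$ with three properties:
\begin{itemize}
\item $p_0$ divides $p(\cdot+j)$ for $0\leq j<J$;
\item $p(X_1)(D^*f)=O(|k|^{a+1})$ on $\Omega'$, which is possible because $D^*f$ is phg;
\item $p(X_1)u=O(|k|^{a+1})$ on $\Omega'\cap\{r\leq|k|^{-3/4}\}$, which is possible by \eqref{partial} because this set lies in $\Omega$.
\end{itemize}
Since $x\leq2|k|^{3/4}$ on $\Omega'$, the right side of \eqref{commute} is $O(|k|^{a+3/4})$. Let $\tilde\chi=1-\chi(2r|k|^{3/4})$. The third property controls the commutator with $\tilde\chi$, so
\[ L_k\big(\tilde\chi\,p(X_1)u\big)=O(|k|^{a+3/4})\qquad\text{for } r'\geq\tfrac12|k|^{-3/4}. \]
Lemma \ref{apriori} with $\sigma=\frac34$ gives $\tilde\chi\,p(X_1)u=O(|k|^{a+1/4})$ on $\Omega'$. Where $\tilde\chi\neq1$, the third property already gives this bound for $p(X_1)u$. The induction is complete, and so is the proof. \qed

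\section{Decay rates and leading orders}

In this section, norms and pairings are those of $L^2(dg)$, and a subscript indicates the region of integration. We write $R=\sqrt t$. For a nonzero polynomially bounded solution $Y$ of $PY=0$, let
\[ m_Y(t)=\|Y\|_{r\leq R}^{-2}\quad\text{if }Y\notin L^2,\qquad m_Y(t)=\|Y\|_{r\geq R}^2\quad\text{if }Y\in L^2 . \]
For large $t$, $m_Y$ is comparable to $t^{-|s(Y)|}$ when $s(Y)$ is finite, except that the two kinds of logarithmic resonance give $1/\log t$ and $t^{-1}(\log t)^{-2}$. Hence $m_Y\leq C_Ym$ for every $Y$, and $m_Y$ is comparable to $m$ for some $Y$.

\subsection{The upper bound}

Let $\|f\|=1$ and $U_j=(tP)^j(e^{-tP}-\Pi)f$. Then
\[ \|U_j\|\leq C_j,\qquad \Pi U_j=0,\qquad PU_j=R^{-2}U_{j+1}. \]
All constants below are independent of $f$ and of large $t$. Fix $b_0\in(-2,0]$ such that $b\pm1$ is never an indicial root for $b\in b_0+2\mathbb N$. For such $b$, no solution has $|s(Y)|=b$. Consider the statement
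\begin{equation}\label{Eb}
\|r^{-b}U_j\|_{r\leq2R}\leq C_jR^{-b}\qquad\text{for all } j,
\end{equation}
which is trivial for $b=b_0$.

Suppose that \eqref{Eb} holds for $b-2$, where $b\in b_0+2\mathbb N$. Elliptic estimates on the annulus $R\leq r\leq2R$ then give $\|r^{2-b}P(\chi(r/R)U_j)\|\leq CR^{-b}$. By Proposition \ref{bcalc}c) with $\beta=b-1$,
\[ \chi(r/R)U_j=Z+Y,\qquad \|r^{-b}Z\|\leq CR^{-b}, \]
where $Y$ lies in the finite-dimensional space $\mathcal Y_b$ of solutions with $s(Y)<b$. We claim that, for any fixed norm on $\mathcal Y_b$,
\begin{equation}\label{Ybound}
|Y|\leq C\big(R^{-b}+m^{1/2}\big).
\end{equation}

Choose a basis of $\mathcal Y_b$ which consists of an orthonormal basis of the $L^2$ null space and of solutions $Y_a\notin L^2$. We may assume that the leading coefficients of the $Y_a$ with a given exponent $s_a=s(Y_a)$ are orthonormal; for $s_a=1$ this uses Lemma \ref{lagr}. Normalize the basis in $L^2(\{r\leq R\})$ and let $R\to\infty$. The elements with $s_a>0$ converge, after rescaling, to linearly independent homogeneous sections on the cone. The other elements become orthonormal, and they become orthogonal to the first group because their mass in $\{\delta R\leq r\leq R\}$ tends to zero for each $\delta>0$. So the Gram matrix has a positive definite limit.

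Write $Y=\sum c_aY_a+Y_0$ with $Y_0\in L^2$. Since $\|Y\|_{r\leq R}\leq\|U_j\|+\|Z\|_{r\leq R}\leq C$, we obtain
\[ |c_a|\leq C\,m_{Y_a}^{1/2}\leq Cm^{1/2}. \]
To bound $Y_0$, let $Y'$ be one of the $L^2$ basis elements and let $s'=s(Y')\leq-\gamma$. Then
\[ 0=\ip{U_j}{Y'}=\ip{Y_0}{Y'}_{r\leq R}+\sum_ac_a\ip{Y_a}{Y'}_{r\leq R}+\ip Z{Y'}_{r\leq R}+\ip{U_j}{Y'}_{r\geq R}. \]
The last term is at most $Cm^{1/2}$. The term involving $Z$ is at most
\[ CR^{-b}\|r^bY'\|_{r\leq R}\leq C(R^{-b}+R^{s'})\leq C(R^{-b}+m^{1/2}). \]
For the terms of the sum there are three cases.
\begin{itemize}
\item If $s_a+s'<0$, then $\ip{Y_a}{Y'}_{r\leq R}$ is bounded.
\item If $s_a+s'=0$, it is again bounded. Indeed $s_a>0$, so the two leading coefficients lie in the orthogonal spaces $E_{|s_a-1|}$ and $E_{s_a+1}$.
\item If $s_a+s'>0$, it is at most $CR^{s'}\|Y_a\|_{r\leq R}$.
\end{itemize}
In each case the term is at most $Cm^{1/2}$. This proves \eqref{Ybound}.

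If $b<\gamma$, then \eqref{Ybound} gives $|Y|\leq CR^{-b}$, and so \eqref{Eb} holds for $b$. We continue until $b>\gamma$. At that point \eqref{Ybound} gives $\|U_j\|_K\leq Cm^{1/2}$ for all $j$ and all compact $K$. By elliptic regularity, $|U_0|\leq Cm^{1/2}$ on compact sets. Since $f$ was arbitrary, the kernel $H^\perp=H-\Pi$ satisfies
\begin{equation}\label{rows}
\|H^\perp(t,z,\cdot)\|\leq
\begin{cases} Cm(t)^{1/2}&\text{for $z$ in a compact set,}\\ Ct^{-n/4}&\text{for $r/\sqrt t$ in a compact subset of $(0,\infty)$.}\end{cases}
\end{equation}
The second line is the scale-invariant elliptic estimate applied to the bounds $\|U_j\|\leq C_j$. The semigroup property gives
\begin{equation}\label{CS}
|H^\perp(2t,z,z')|\leq\|H^\perp(t,z,\cdot)\|\,\|H^\perp(t,z',\cdot)\|,
\end{equation}
and the upper bound in Theorem \ref{rate} follows.

\subsection{The lower bound}

Take $Y$ with $m_Y$ comparable to $m$. If $Y\notin L^2$, choose $\phi\in C_c^\infty$ with $\Pi\phi=0$ and $\ip\phi Y=1$. If $Y\in L^2$, choose $\phi\in C_c^\infty$ with $\Pi\phi=Y$. Let $\varrho$ be the spectral measure of $\phi-\Pi\phi$.

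Let $F$ be an even Schwartz function with $F(0)=1$ and $\operatorname{supp}\hat F\subset[-\frac12,\frac12]$. By finite propagation speed, as in \cite{cgt}, $F(\sqrt{tP})\phi$ is supported in $r\leq R$ for large $t$. In the first case its pairing with $Y$ equals $1$, because $\ip{\cos(\tau\sqrt P)\phi}Y$ does not depend on $\tau$. In the second case $F(\sqrt{tP})(\phi-\Pi\phi)=-Y$ on $r\geq R$. In both cases
\[ \int|F(\sqrt{t\lambda})|^2\,d\varrho(\lambda)\geq m_Y(t). \]
The upper bound gives $\varrho([0,A/t])\leq CA^{\gamma+1}m(t)$ for all $A\geq1$. Since $F$ decreases rapidly, the region $\lambda>A/t$ contributes at most $\frac12m_Y(t)$ to the integral once $A$ is a large constant. Hence $\varrho([0,A/t])\geq c\,m(t)$, and $\int e^{-t\lambda}d\varrho\geq ce^{-A}m(t)$. Multiplying $\phi$ by a constant completes the proof of Theorem \ref{rate}.

\subsection{Leading orders}

We finish the proof of Theorem \ref{main}. Assume c), so that $\gamma>0$ and $m=w^{2\gamma}$. The kernel $\Pi$ is phg on $M^2_{w,sc}$, with order greater than $n$ at bf$_0$ and positive order at sc. By \eqref{rows} and \eqref{CS}, $H^\perp$ is bounded by $Cw^{2\gamma}$ in the interior of zf, by $Cw^{n/2+\gamma}$ in the interiors of lb$_0$ and rb$_0$, and by $Cw^n$ in the interior of bf$_0$. So the orders are at least those stated, with no logarithm at those exponents.

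The order at zf is exact by Theorem \ref{rate}. The orders at sc and bf$_0$ are exact by Lemma \ref{short}, because $W$ vanishes to infinite order at sc. For lb$_0$, let $\phi$ be as in Theorem \ref{rate} and let $U=(e^{-tP}-\Pi)\phi$. Then $U$ has order at least $2\gamma$ at zf and order greater than $\frac n2$ at lb. If its order at lb$_0$ exceeded $\frac n2+\gamma$, integration would give $\|U\|^2=o(w^{2\gamma})$. This contradicts
\[ \|U\|^2=\ip{(e^{-2tP}-\Pi)\phi}\phi\geq m(2t). \]
The face rb$_0$ follows by symmetry. \qed

\section{The Hodge Laplacian and the zeta function}

The Levi-Civita connection is smooth up to $N$ on the bundle spanned by $dx/x^2$ and $dy_i/x$, and the curvature lies in $x^2C^\infty$. By the Weitzenb\"ock formula, the Hodge Laplacian is therefore admissible.

\subsection{Proof of Theorem \ref{hodge}}

Near infinity, write a $q$-form as $v=r^c(\alpha+\frac{dr}r\wedge\beta)$, where $c=q-\frac n2$ and $\alpha,\beta$ are $r$-dependent forms on $N$. Then $|v|$ is comparable to $r^{-n/2}(|\alpha|+|\beta|)$. On the exact cone, $v$ is closed and coclosed if and only if $d_N\alpha=0$, $\delta_N\beta=0$, and
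\begin{equation}\label{cone}
r\partial_r\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=\begin{pmatrix}-c&d_N\\ \delta_N&c\end{pmatrix}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}.
\end{equation}
The leading term of a closed and coclosed phg form on $M$ satisfies these equations. The matrix in \eqref{cone} is symmetric and so has no Jordan blocks. Hence such a leading term contains no logarithm. Let $\iota^*$ denote restriction from $\bar M$ to $N$ in cohomology.

\emph{Harmonic forms with $s(v)=0$.} We have $v=O(r^{-n/2})$, so integration by parts gives $dv=\delta v=0$. The leading coefficients satisfy $d_N\beta=c\alpha$ and $\delta_N\alpha=-c\beta$, whence $c\|\alpha\|^2=-c\|\beta\|^2$. Thus $c=0$, that is, $q=\frac n2$, and $\alpha$ and $\beta$ are harmonic. Restricting $v$ to large level sets of $r$ shows that $[\alpha]=\iota^*[v]$. If $M$ is oriented, then similarly $[*_N\beta]=\pm\iota^*[*v]$. So $\iota^*\neq0$ in degree $\frac n2$.

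\emph{Harmonic forms with $s(u)=1$.} The forms $du$ and $\delta u$ are harmonic, and each is zero or has $s\leq0$. If both lie in $L^2$, they are $O(r^{-n/2-\epsilon})$. Integration by parts then gives $du=\delta u=0$, and so the leading term of $u$ has no logarithm. Therefore, if that term does have a logarithm, one of $du$ and $\delta u$ has $s=0$. By the previous paragraph, $q=\frac n2\pm1$, and in the oriented case $\iota^*\neq0$ in degree $\frac n2$.

This excludes logarithmic resonances in all the cases claimed. For the converse, let $M$ be oriented, and let $\alpha\neq0$ be a real harmonic $\frac n2$-form on $N$ whose class lies in the image of $\iota^*$. Put $\beta=*_N\alpha$. Since $\int_N\alpha\wedge\beta\neq0$, Stokes' theorem shows that $[\beta]$ is not in the image of $\iota^*$. The pullback of $\beta$ to the exact cone is closed and coclosed, and it has size $r^{1-n/2}$. It therefore defines an element of $E_0$ in degree $\frac n2-1$.

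Suppose that $E_0^{\log}=0$ in this degree. By Lemma \ref{lagr}, there is a harmonic form $u=\beta+O(r^{1-n/2-\epsilon})$. Then $du$ and $\delta u$ lie in $L^2$, so they vanish, and $[\beta]=\iota^*[u]$. This is a contradiction. Hence there is a harmonic form $u$ of degree $\frac n2-1$ with a logarithm in its leading term. The forms $u$, $du$ and $*u$ are logarithmic resonances in degrees $\frac n2-1$, $\frac n2$ and $\frac n2+1$. \qed

\subsection{Proof of Corollary \ref{scalar}}

A harmonic function that decays at infinity vanishes by the maximum principle, and the constants have $s=\frac n2$. So $\Pi=0$ and $\gamma=\frac n2$. For $n\geq3$ this excludes logarithmic resonances.

For $n=2$, the space $E_0$ consists of the locally constant functions on $N$. A bounded harmonic function $u$ has $du=O(r^{-1-\epsilon})$, so it is constant by integration by parts. By Lemma \ref{lagr}, $\dim E_0^{\log}$ is one less than the number of components of $N$. Now apply Theorem \ref{main}. \qed

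\subsection{Proof of Corollary \ref{zeta}}

The renormalized heat trace is the finite part at $\delta=0$ of $\int_{x\geq\delta}\operatorname{tr}H(t,z,z)\,dg$. The zeta function is $\Gamma(s)^{-1}$ times its Mellin transform, where the integrals over $t\leq1$ and $t\geq1$ are continued separately.

The argument of \cite[Section 3.1]{s} gives the meromorphic continuation from two facts about $\operatorname{tr}H(t,z,z)$. It must be phg in $(\sqrt t,x)$ for $t\leq1$, and phg on the blow-up of $\{w=x=0\}$ for $t\geq1$. The first fact follows from Lemma \ref{short} and the remark after \eqref{contour}. The second follows by restricting Theorem \ref{main}a) to the diagonal. In odd dimensions, Theorem \ref{hodge} makes this available in every degree, which is all that the definition of the torsion requires. \qed

\section{The low-energy resolvent}

In this section we prove Theorem \ref{resolvent}. We work with $L_k$, and all pairings are taken with respect to $\mu$.

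\subsection{Strategy}

Let $\cP$ be the space of sections which are phg in $(1/r,|k|r)$, smooth in $\theta=\arg k$, and rapidly decreasing as $|k|r\to\infty$. We call the faces $|k|r=0$ and $1/r=0$ zf and tf. Let $\cP^\alpha\subset\cP$ consist of the sections of order at least $\alpha$ at zf and at least $\alpha+\epsilon$ at tf. These sections are $O(|k|^{\alpha-\delta}r^{-\epsilon})$ for every $\delta>0$.

We first solve $L_ku=f$ modulo a fixed finite-dimensional space $\mathcal F$ of test sections, losing nothing in $\cP^\alpha$. We then construct $\dim\mathcal F$ solutions of the homogeneous equation modulo $\mathcal F$. This reduces the resolvent to the inverse of a finite matrix, whose determinant we compute to leading order.

Choose a basis $u_a$ of $\cN$, numbers $d_a\in[0,1]$, and sections $\omega_a\in E_{d_a}$, of the following four types.
\begin{enumerate}
\item[(i)] $d_a=0$ and $u_a=\omega_a+O(r^{-2\epsilon})$.
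\item[(ii)] $d_a=0$ and $u_a=\omega_a\log r+\omega_a'+O(r^{-2\epsilon})$, with $\omega'_a\in E_0$.
\item[(iii)] $0<d_a\leq1$ and $u_a=r^{-d_a}\omega_a+O(r^{-d_a-2\epsilon})$, with $\omega_a\neq0$.
\item[(iv)] $d_a=1$, $\omega_a=0$, and $u_a=O(r^{-1-2\epsilon})$.
\end{enumerate}
By Lemma \ref{lagr}, we may take the $\omega_a$ of types (i)--(iii) to be orthonormal in $L^2(N)$. Type (iv) corresponds to the $L^2$ null space of $P$, and we take these $ru_a$ to be orthonormal in $L^2(\mu)$. Logarithmic resonances exist exactly when some $u_a$ has type (ii), or has type (iii) with $d_a=1$. Choose $\phi_b\in C_c^\infty$ with $\ip{\phi_b}{u_a}=\delta_{ab}$, and let $\mathcal F$ be their span.

\subsection{The model problems}

\emph{At zf.} Let $f$ be phg on $\bar M$, of order at least $\beta\in(0,\epsilon]$. Then there is a phg section $v$, of order at least $\beta$, with $Lv-f\in\mathcal F$. To see this, note that $f-\sum_b\ip f{u_b}\phi_b$ annihilates $\cN$. By Proposition \ref{bcalc}, it equals $Lv$ for a phg section $v\in r^{-\beta/2}H_b^\infty$. A leading exponent of $v$ below $\beta$ would have to be an indicial root, and there are none in $(0,\epsilon]$.

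\emph{At tf.} Let $\kappa=|k|r$. Let $f(\kappa,y)$ be phg at $\kappa=0$, of order at least $-\beta$ where $\beta\geq0$, and rapidly decreasing as $\kappa\to\infty$. Then
\[ \big(-(\kappa\partial_\kappa)^2+\Lambda+e^{2i\theta}\kappa^2\big)v=f \]
has a solution with the same properties. Indeed, $-(\kappa\partial_\kappa)^2+\Lambda$ is surjective on the space of sections $\kappa^\sigma p(\log\kappa)$, where $\sigma$ is fixed and $p$ is a polynomial with coefficients in $C^\infty(N;E)$. Frobenius' method and Borel summation therefore reduce the problem to the case in which $f$ vanishes to infinite order at $\kappa=0$.

In that case, apply the Lax--Milgram lemma to the form
\[ e^{-i\theta}\int_0^\infty\big(\|\kappa\partial_\kappa v\|^2+\ip{\Lambda v}v+e^{2i\theta}\kappa^2\|v\|^2\big)\frac{d\kappa}\kappa, \]
which is coercive for $|\theta|\leq\pi/4$. Near $\kappa=0$, the solution lies in $\kappa^{-\delta}L^2(d\kappa/\kappa)$ for every $\delta>0$. So it is phg of order at least $0$, by Proposition \ref{bcalc}b). It decreases rapidly at infinity by \eqref{interior}.

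Both constructions can be carried out linearly in $f$ and smoothly in $\theta$.

\subsection{Solving modulo $\mathcal F$}

\begin{lemma}\label{modF}
For each $f\in\cP^\alpha$ there is $u\in\cP^\alpha$ such that, for small $k$, $L_ku-f$ is a phg function of $k$ with values in $\mathcal F$.
\end{lemma}

\begin{proof}
Consider the terms $|k|^\beta(\log|k|)^jf_{\beta j}(z)$ in the expansion of $f$ at zf with $\alpha\leq\beta<\alpha+\frac\epsilon2$. Each $f_{\beta j}$ has order at least $\alpha+\epsilon-\beta\in(\frac\epsilon2,\epsilon]$. Solve the zf model problem for $f_{\beta j}$ to get $v_{\beta j}$, and set
\[ u'=\chi(|k|r)\sum|k|^\beta(\log|k|)^jv_{\beta j}\in\cP^\alpha. \]
Modulo an $\mathcal F$-valued phg function of order at least $\alpha$, the error $f'=f-L_ku'$ has order at least $\alpha+\frac\epsilon2$ at zf and at least $\alpha+\epsilon$ at tf.

Next consider the terms $|k|^\beta(\log|k|)^jf'_{\beta j}(\kappa,y)$ in the expansion of $f'$ at tf with $\alpha+\epsilon\leq\beta<\alpha+\frac{3\epsilon}2$. Each $f'_{\beta j}$ has order at least $\alpha+\frac\epsilon2-\beta$ at $\kappa=0$, and this number is negative. Solve the tf model problem for $f'_{\beta j}$ to get $v'_{\beta j}$. With $\chi_\infty(r)$ a cutoff to the collar which equals $1$ near $N$, set
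\[ u''=\chi_\infty(r)\sum|k|^\beta(\log|k|)^jv'_{\beta j}(|k|r,y). \]
Then $u''$ has order at least $\alpha+\frac\epsilon2$ at zf and at least $\alpha+\epsilon$ at tf. By \eqref{normal}, $f'-L_ku''\in\cP^{\alpha+\epsilon/2}$.

Iterate this procedure and sum asymptotically. The remaining error is $O(|k|^\infty)$. By Lemma \ref{apriori}, it is removed by a correction that is also $O(|k|^\infty)$.
\end{proof}

\subsection{The finite matrix}

Let $K_\nu$ be the modified Bessel function of the second kind. For $0<\nu\leq1$, let $\mathcal K_\nu(\kappa)=2^{1-\nu}\Gamma(\nu)^{-1}\kappa^\nu K_\nu(\kappa)$, so that $\mathcal K_\nu-1$ has order $2\nu$ at $\kappa=0$. Define
\[ \Psi_a=\chi_\infty(r)K_0(kr)\,\omega_a\quad\text{if }d_a=0,\qquad \Psi_a=\mathcal K_{d_a}(kr)\,u_a\quad\text{if }d_a>0. \]
At zf, $L_k\Psi_a$ has order at least $2d_a$. At tf, the term of order $d_a$ in $\Psi_a$ is a multiple of $K_{d_a}(kr)\omega_a$, which $L_0+k^2r^2$ annihilates. So $L_k\Psi_a$ has order at least $d_a+2\epsilon$ there. Thus $L_k\Psi_a\in\cP^{d_a}$, and Lemma \ref{modF} gives
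\begin{equation}\label{Phi}
\Phi_a=\Psi_a+\Psi_a',\qquad \Psi_a'\in\cP^{d_a},\qquad L_k\Phi_a=\sum_b\sT_{ba}(k)\,\phi_b,
\end{equation}
with $\sT$ a phg matrix. Since $\Phi_a$ decreases rapidly in $r$ and $Lu_b=0$, pairing \eqref{Phi} with $u_b$ gives
\[ \sT_{ba}=k^2\ip{r^2\Phi_a}{u_b}. \]

\begin{lemma}\label{matrix}
We have $k^{-d_a-d_b}\,\sT_{ba}=\sT^0_{ba}(\log k)+O(|k|^{\epsilon/2})$, where $\sT^0$ is a polynomial matrix. The polynomial $Q=\det\sT^0$ is nonzero, and its degree is the number of $u_a$ of type (ii) plus the number of type (iii) with $d_a=1$.
\end{lemma}

\begin{proof}
For every $\delta>0$, the contribution of $\Psi_a'$ to $\sT_{ba}$ is bounded by
\[ C|k|^{2+d_a-\delta}\int_1^\infty r^{2-\epsilon-d_b+\delta}\langle kr\rangle^{-3}\,\frac{dr}r\leq C|k|^{d_a+d_b+\epsilon-2\delta}. \]
It remains to compute $k^2\ip{r^2\Psi_a}{u_b}$.

Suppose first that $d_a+d_b<2$. Then $d_a+d_b<2-4\epsilon$, by the choice of $\epsilon$. We may therefore replace $u_a$, $u_b$ and $\mu$ by their leading terms and integrate over the whole cone, at the cost of an error $O(|k|^{d_a+d_b+\epsilon})$. There are three cases.
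\begin{itemize}
\item If $d_a\neq d_b$, then $\sT^0_{ba}=0$, because distinct eigenspaces of $\Lambda$ are orthogonal.
\item If $d_a=d_b=\nu\in(0,1)$, then $\sT^0_{ba}=\delta_{ab}\int_0^\infty\mathcal K_\nu(\kappa)\kappa^{1-2\nu}d\kappa$, and the integral is positive.
\item If $d_a=d_b=0$, we use $\int_0^\infty K_0(\kappa)\kappa\,d\kappa=1$. This gives $\sT^0_{ba}=\delta_{ab}$ when $u_b$ has type (i), and $\sT^0_{ba}=-\delta_{ab}\log k+\text{const}$ when $u_b$ has type (ii).
\end{itemize}

Now suppose that $d_a=d_b=1$. The density $r^2(u_a,u_b)\mu$ equals $((\omega_a,\omega_b)+O(r^{-2\epsilon}))\frac{dr}r\,dh(0)$. Hence
\[ \sT^0_{ba}=-\ip{\omega_a}{\omega_b}\log k+C_{ba}, \]
with constants $C_{ba}$. If $u_a$ and $u_b$ both have type (iv), then $C_{ba}=\ip{ru_a}{ru_b}=\delta_{ab}$.

So $\sT^0$ is block diagonal, with one block for each value of $d_a$. Each block has nonzero determinant. The degree of that determinant in $\log k$ is the number of elements of type (ii) when $d_a=0$, the number of type (iii) when $d_a=1$, and zero otherwise.
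\end{proof}

\subsection{Finishing the proof}

Let $D(k)=k^{-2\sum_a d_a}\det\sT(k)$, with $D=Q=1$ if $\cN=0$. Part a) of Theorem \ref{resolvent} follows from Lemma \ref{matrix}. In particular $\sT$ is invertible for small $k$, and \eqref{Phi} gives
\begin{equation}\label{inverse}
L_k^{-1}\phi_c=\sum_a\Phi_a\,(\sT^{-1})_{ac}.
\end{equation}
By Cramer's rule, $DL_k^{-1}\phi_c\in\cP$. For any $\phi\in C_c^\infty$, Lemma \ref{modF} expresses $L_k^{-1}\phi$ as an element of $\cP$ plus a combination of the $L_k^{-1}\phi_c$ with phg coefficients. This proves b).

For c), let $k>0$. By \eqref{Phi}, there is $\delta>0$ such that on compact sets
\[ \Phi_a=u_a+O(k^\delta)\quad\text{if }d_a>0,\qquad \Phi_a=\sum_{j}(\log k)^jv_{aj}+O(k^\delta)\quad\text{if }d_a=0. \]
The sum is finite. The sections $v_{aj}$ with $j\geq1$ are bounded on $M$, and so is $v_{a0}+\omega_a\log r$. In particular, the $v_{a0}$ are linearly independent modulo bounded sections.

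For $d_b=0$, we can therefore choose $\psi_b\in C_c^\infty$ which satisfies $\ip{v_{a0}}{\psi_b}=\delta_{ab}$ and annihilates all $v_{aj}$ with $j\geq1$ and all $u_a$ with $d_a>0$. For $d_b>0$, let $\psi_b=\phi_b$. Up to $O(k^\delta)$, the matrix $\ip{\Phi_a}{\psi_b}$ is block triangular with identity blocks on the diagonal, and its other entries are polynomials in $\log k$. By \eqref{inverse},
\[ k^{2\sum_a d_a}\det\big(\ip{L_k^{-1}\phi_c}{\psi_b}\big)=\frac{1+o(1)}{Q(\log k)}. \]
If $Q$ is not constant, the right side tends to zero more slowly than any positive power of $k$. No phg function does this. So at least one entry of the matrix on the left is not phg, which proves c). \qed

\appendix
\section{Construction of the short-time parametrix}

We prove Lemma \ref{short}. Near the lifted diagonal, $M_b^2$ is a bundle of balls over the right factor $\bar M$. The rescaled metric $r'^{-2}g$ and the operator $r'^2P$ form smooth families on its fibers, up to and including $x'=0$. Indeed, with $\xi=\log(r/r')$, the metric is $e^{2\xi}(d\xi^2+h(x'e^{-\xi}))$.

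The formal heat kernel of a generalized Laplacian depends smoothly on parameters \cite[Chapter 2]{bgv}. Apply this in the rescaled time $\tau=t/r'^2$, sum the formal series by Borel's lemma, and cut off. The result is
\[ H_0=(4\pi t)^{-n/2}e^{-d(z,z')^2/4t}\,a(t/r'^2,z,z'), \]
where $a$ is smooth on $[0,\infty)\times M_b^2$, is supported where $\tau\leq1$ and $d(z,z')/r'$ is small, and satisfies $a(0,z,z)=\mathrm{Id}$. The transport equations say exactly that the error $e$ is smooth and vanishes to infinite order at $\tau=0$.

For $t>T$, on the support of $a$ we may use $w$ and $\sqrt\tau=x'/w$ as defining functions for bf$_0$ and bf before the last blow-up, with $x'=w\sqrt\tau$. That blow-up introduces the variables $(\xi,y-y')/\sqrt\tau$. In these variables the Gaussian factor is smooth and rapidly decreasing, and at $\tau=0$ it is the Euclidean one. This gives the stated behavior on $M^2_{w,sc}$. Finally, $(4\pi t)^{n/2}H_0(t,z,z)=a(t/r^2,z,z)$ is smooth on $[0,1]\times\bar M$. \qed

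\end{document}
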